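\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cH}{{\mathcal{H}}}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{defs}{Definition}

\title{The Reliability Function of\\ Sequential Frame Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sync pattern of length $N$ is sent over a discrete memoryless channel at a time chosen uniformly among $e^{N\alpha}$ possibilities, and a sequential decoder must stop exactly when the pattern ends. Chandar, Tchamkerten, and Wornell found the threshold on $\alpha$ below which the error probability can be made to vanish. We determine the exact exponential rate at which it vanishes, for every channel and every $\alpha>0$, and we do the same for the non-sequential maximum likelihood decoder. The answer is a variational formula that can be approximated to any accuracy by finite-dimensional problems. It becomes single-letter for all binary-input channels, among others. In general, however, an optimal pattern may need a composition that changes along its length, or a periodic structure. Although the two decoders share a threshold, their exponents can differ. On the binary symmetric channel the sequential decoder is strictly worse at every $\alpha$ below the threshold. Above the threshold we find the exponent of the probability of correct location, which is the same for both decoders.
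\end{abstract}

\begin{IEEEkeywords}
Error exponents, frame synchronization, sequential analysis
\end{IEEEkeywords}

\section{Introduction}

In one-shot frame synchronization \cite{Ma}, a known pattern is transmitted once, at an unknown time, and the receiver must find it in the surrounding noise. In \cite{CTW} Chandar, Tchamkerten, and Wornell required the receiver to do so exactly and without delay. They showed that a pattern of length $N$ can be found among $e^{N\alpha}$ positions if $\alpha$ is below a constant $\alpha(Q)$, the synchronization threshold. If $\alpha>\alpha(Q)$, even a decoder that sees the entire output fails.

The threshold result was extended to channels that vary with the asynchronism level in \cite{SJR}. For the related problem of transmitting a message, capacity and dispersion under exact location were obtained in \cite{Po,LT}. Error exponents were studied in \cite{WCCW,Me} for a slotted model, in which a transmission cannot be confused with an overlapping shift of itself. Without slots, a random coding bound for maximum likelihood decoding was given in \cite{YMG}. To our knowledge, the optimal error exponent in the problem of \cite{CTW} has not been determined.

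In this note we determine it. The difficulty is that a good pattern must be far both from noise and from its own shifts. At the threshold the second requirement costs nothing, since a vanishing fraction of the symbols can take care of it. At the level of exponents the two requirements compete, and a converse must control all the shifts of an arbitrary sequence.

\section{Problem formulation and results}

The channel $Q$ has finite input alphabet $\cX$, finite output alphabet, and rows $Q_x=Q(\cdot|x)$. One input, $\star$, is the noise symbol. A sync pattern $s=(s_1,\dots,s_N)\in\cX^N$ is extended by $s_i=\star$ for all other integers $i$. The starting time $\nu$ is uniform on $\{1,\dots,A\}$. Given $\nu$, the outputs are independent and $Y_i$ has law $Q_{s_{i-\nu+1}}$.

A sequential decoder is a possibly randomized stopping time $\tau$, and it errs if $\tau\ne\nu+N-1$. A non-sequential decoder estimates $\nu$ from $Y_1,\dots,Y_{A+N-1}$, and it errs unless the estimate is exact. Let $\epsilon_1(N,A)$ and $\epsilon_2(N,A)$ be the smallest error probabilities, over all patterns and decoders, in the sequential and the non-sequential case respectively. The threshold of \cite{CTW} is $\alpha(Q)=\max_x D(Q_x\|Q_\star)$.

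\begin{defs}
For $\alpha>0$ and $j\in\{1,2\}$, the \emph{reliability function} is
$$E_j(\alpha)=\lim_{N\to\infty}-\frac1N\ln\epsilon_j\big(N,\lceil e^{N\alpha}\rceil\big).$$
\end{defs}

The existence of this limit is part of our result. For $0\le\lambda\le1$ let
$$d_\lambda(x,x')=-\ln\sum_{y:\,Q_x(y)Q_{x'}(y)>0}Q_x(y)^{1-\lambda}Q_{x'}(y)^{\lambda}.$$
This is infinite if the two rows have disjoint supports. Otherwise it is nonnegative, continuous, and concave in $\lambda$. Also $d_\lambda(x,x')=d_{1-\lambda}(x',x)$. We identify a symbol $x$ with the point mass $\delta_x$ and extend $d_\lambda$ bilinearly. Confusion with pure noise is governed by
\begin{equation}\label{G}
G_1(P,\alpha)=\max_{0\le\lambda\le1}\big[d_\lambda(P,\star)-\lambda\alpha\big],\qquad
G_2(P,\alpha)=\max_{0\le\lambda\le1/2}\frac{d_\lambda(P,\star)-\lambda\alpha}{1-\lambda}.
\end{equation}

To describe confusion with shifts, we record how the composition of a pattern varies along its length and across residue classes. A \emph{profile} of period $q\ge1$ is a measurable map $\Pi(u,b)$ from $\mathbb{R}\times\ZZ_q$ to distributions on $\cX$, with $\Pi(u,b)=\delta_\star$ for $u\notin[0,1]$. Roughly, it stands for a pattern whose $i$th symbol is drawn from $\Pi(i/N,\,i\bmod q)$. Let $P_\Pi$ be the average of $\Pi$ over $[0,1]\times\ZZ_q$, and put
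\begin{align*}
\gamma_j(\theta,z,\lambda)&=\frac1q\sum_{b\in\ZZ_q}\int_0^j d_\lambda\big(\Pi(u,b),\Pi(u-\theta,b-z)\big)\,du,\\
V_j(\Pi,\alpha)&=\min\Big\{G_j(P_\Pi,\alpha),\ \inf_{\theta\in[0,1],\,z\in\ZZ_q}\ \max_{0\le\lambda\le1}\gamma_j(\theta,z,\lambda)\Big\}.
\end{align*}
We call $V_j(\Pi,\alpha)$ the \emph{value} of $\Pi$. For $j=1$ the integral stops at $u=1$ because a sequential decoder must decide when the pattern ends.

\begin{thm}\label{main}
The limit $E_j(\alpha)$ exists for every channel, every $\alpha>0$, and $j=1,2$. If two rows of $Q$ have disjoint supports, then $E_j(\alpha)=\max_xG_j(x,\alpha)$. Otherwise
\begin{equation}\label{formula}
E_j(\alpha)=\sup_\Pi V_j(\Pi,\alpha),
\end{equation}
the supremum being over all profiles of all periods. Moreover, given $\delta>0$ one can compute an integer $n=n(\delta,Q)$ such that the supremum drops by at most $\delta$ when restricted to profiles of period at most $n$ that are constant in $u$ on each interval $[\frac{l-1}{n},\frac ln)$.
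\end{thm}

The integer $n$ given by the proof is enormous, so the last statement gives computability in principle only. For many channels, however, (\ref{formula}) simplifies. Let $B(P)=d_{1/2}(P,P)$, whose maximum is the zero-rate exponent of the synchronous channel \cite{SGB}. Fix a set $\cX_0\subseteq\cX$ such that every row of $Q$ is a convex combination of the rows indexed by $\cX_0$; the choice $\cX_0=\cX$ is always allowed. Let $\cP_0$ be the set of distributions on $\cX_0$, and let $\bar B$ be the upper concave envelope of $B$ on $\cP_0$.

\begin{thm}\label{single}
Suppose no two rows have disjoint supports. Then
\begin{equation}\label{bounds}
\max_{P}\min\big\{B(P),\,j\,d_{1/2}(P,\star),\,G_j(P,\alpha)\big\}\le E_j(\alpha)\le\max_{P\in\cP_0}\min\big\{\bar B(P),\,G_j(P,\alpha)\big\}.
\end{equation}
If $B$ is concave on $\cP_0$, then
\begin{equation}\label{sl}
E_j(\alpha)=\max_{P\in\cP_0}\min\{B(P),\,G_j(P,\alpha)\}
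\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $j=2$;
\item[(b)] $j=1$, $\cX_0=\cX$, and $d_{1/2}(x,x')$ is the same for all $x\ne x'$;
\item[(c)] $j=1$ and $G_1(x,\alpha)\le d_{1/2}(x,\star)$ for all $x\in\cX_0$.
\end{itemize}
If $B$ is concave on $\cP_0$, all entries of $Q$ are positive, and $0<\alpha<\alpha(Q)$, then $E_1(\alpha)<E_2(\alpha)$ unless both equal $\max_{\cP_0}B$.
\end{thm}

Concavity is automatic in case (b), and whenever $|\cX_0|=2$. Thus (a) covers all channels with two inputs or two outputs. Condition (c) holds for all $\alpha$ if each $d_\lambda(x,\star)$ peaks at $\lambda=1/2$, and it holds for $\alpha$ near $\alpha(Q)$ whenever $\alpha(Q)<\infty$.

For $\cX=\{\star,1\}$, writing $d_\lambda=d_\lambda(1,\star)$, we obtain
$$E_1(\alpha)=\max_{0\le p\le1}\min\Big\{2p(1-p)\,d_{1/2},\ \max_{0\le\lambda\le1}(p\,d_\lambda-\lambda\alpha)\Big\}.$$
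On a binary symmetric channel with crossover probability in $(0,1/2)$, this is below $\max B=d_{1/2}/2$ for every $\alpha>0$. Hence $E_1<E_2$ on the whole interval $(0,\alpha(Q))$. The equivalence of the two decoders observed in \cite{CTW} therefore does not extend to error exponents.

One might hope that (\ref{sl}), or at least one side of (\ref{bounds}), is exact for all channels. This is false, and neither argument of the profile can be dropped.

\begin{prop}
(i) There are a channel and an $\alpha$ such that, for $j=1,2$, both inequalities in (\ref{bounds}) are strict, (\ref{sl}) fails, and the supremum in (\ref{formula}) over profiles not depending on $u$ is smaller than $E_j(\alpha)$.

(ii) There is a channel for which the supremum in (\ref{formula}) over profiles of period one is smaller than $E_1(\alpha)$ for every $\alpha>0$.
\end{prop}

Our last result concerns the other side of the threshold. Here $D_\beta$ is the R\'enyi divergence of order $\beta\in[1,\infty]$.

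\begin{thm}\label{above}
If $\alpha(Q)<\infty$, then for $\alpha>0$ and $j=1,2$,
$$\lim_{N\to\infty}-\frac1N\ln\Big(1-\epsilon_j\big(N,\lceil e^{N\alpha}\rceil\big)\Big)=\max_{0\le\rho\le1}\rho\Big[\alpha-\max_xD_{1/(1-\rho)}(Q_x\|Q_\star)\Big].$$
\end{thm}

These results contain the theorem of \cite{CTW}. The exponent in Theorem~\ref{above} is positive for $\alpha>\alpha(Q)$. For $\alpha<\alpha(Q)$, take $\bar x$ with $D(Q_{\bar x}\|Q_\star)>\alpha$. Then $G_j(\bar x,\alpha)>0$, and the lower bound in (\ref{bounds}) is positive for $P$ obtained by mixing a little of $\delta_\star$ into $\delta_{\bar x}$.

We turn to the proofs, starting with the achievability and converse parts of Theorem~\ref{main}. Fix $j$ and $\alpha$, let $A=\lceil e^{N\alpha}\rceil$, and assume $N$ is large enough that $A\ge4N$. Constants in $O(\cdot)$ depend only on $Q$. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and $\|\cdot\|$ is the Euclidean norm of a vector or matrix.

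For a sequence $p=(p_i)_{i\in\ZZ}$ of distributions, all but finitely many equal to $\delta_\star$, put
$$S_k(p,\lambda)=\sum_{i\le L}d_\lambda(p_i,p_{i-k}),\qquad\text{where $L=N$ if $j=1$ and $L=\infty$ if $j=2$.}$$
For a pattern $s$ of type $P_s$, define
$$C_k(s)=\max_{0\le\lambda\le1}S_k(s,\lambda),\qquad v(s)=\min\Big\{G_j(P_s,\alpha),\ \min_{1\le k<N}\frac{C_k(s)}{N}\Big\}.$$
Concavity in $\lambda$ gives $d_\lambda\le2(1-\lambda)d_{1/2}$ for $\lambda\le1/2$, and therefore
\begin{equation}\label{G2}
G_2(P,\alpha)\le2d_{1/2}(P,\star).
\end{equation}
It follows from (\ref{G}) and (\ref{G2}) that $C_k(s)\ge NG_j(P_s,\alpha)$ for $k\ge N$. For $k<0$ we have $S_k(s,\lambda)\ge S_{|k|}(s,1-\lambda)$. Hence
\begin{equation}\label{allk}
C_k(s)\ge Nv(s)\quad\text{for every integer }k\ne0.
\end{equation}

We use the following form of the classical two-codeword bound \cite{SGB}. We include its proof because the tilted law is needed again later.

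\begin{lem}
Let $R,R'$ be the output laws of input sequences $x^n,x'^n$. Let $\phi(\lambda)=\sum_id_\lambda(x_i,x_i')$, $a>0$, and $C=\max_\lambda[\phi(\lambda)-\lambda\ln a]$. Then
$$e^{-C-O(\sqrt n)}\le\sum_y\min\{R(y),aR'(y)\}\le e^{-C}.$$
The sum equals the minimum of $R(D^c)+aR'(D)$ over all, possibly randomized, events $D$.
\end{lem}

\begin{proof}
The last statement is the optimality of likelihood ratio tests. The upper bound follows from $\min\{R,aR'\}\le R^{1-\lambda}(aR')^\lambda$.

For the lower bound we may assume that the supports intersect. On their intersection let $Z=\ln(R/R')$, and let $T_\lambda$ be the product law defined by
\begin{equation}\label{tilt}
R=T_\lambda\,e^{-\phi(\lambda)+\lambda Z},\qquad R'=T_\lambda\,e^{-\phi(\lambda)-(1-\lambda)Z}.
\end{equation}
Under $T_\lambda$, $Z$ has mean $\phi'(\lambda)$ and standard deviation $O(\sqrt n)$. Take the maximizing $\lambda$ and put $Z_a=Z-\ln a$. Then
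$$\min\{R,aR'\}=e^{-C}\,T_\lambda\min\{e^{\lambda Z_a},e^{-(1-\lambda)Z_a}\}.$$
The mean of $Z_a$ is zero if $0<\lambda<1$, nonpositive if $\lambda=0$, and nonnegative if $\lambda=1$. In each case the minimum on the right is at least $e^{-|Z-\phi'(\lambda)|}$. Jensen's inequality finishes the proof.
\end{proof}

Below, a \emph{window} is a block of $N$ consecutive outputs. We let $R_k$ be its law under the inputs $s_{1-k},\dots,s_{N-k}$, and $R_\star=R_N$ its law under pure noise. The law of all outputs given $\nu=t$ is $\mathbb{P}_t$.

\begin{proof}[Proof of achievability]
We first find decoders that attain $v(s)$, and then construct patterns from profiles.

\emph{Step 1: with any pattern $s$, error probability $O(N)e^{-Nv(s)}$ is achievable.}

For $j=1$, stop at the first window $y$ such that $R_0(y)>R_k(y)$ for all $1\le k<N$ and $R_0(y)>AR_\star(y)$. Stop at time $A+N-1$ if there is none. An error requires that the true window be rejected or an earlier one be accepted. Among the earlier windows, at most one has each of the laws $R_1,\dots,R_{N-1}$, and the others, at most $A$ in number, have law $R_\star$. So the error probability is at most
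$$\sum_{k=1}^{N-1}\sum_y\min\{R_0(y),R_k(y)\}+\sum_y\min\{R_0(y),AR_\star(y)\},$$
and the Lemma applies.

For $j=2$, use maximum likelihood and count ties as errors. By the Lemma, a position at distance $k<N$ from $\nu$ is at least as likely as $\nu$ with probability at most $e^{-C_k(s)}$.

For the other positions we use Gallager's argument \cite{Ga}. Their windows have law $R_\star$ and are independent of the true window. Take $Z=\ln(R_0/R_\star)$ and $\phi(\lambda)=Nd_\lambda(P_s,\star)$. Such a position can be as likely as $\nu$ only if both windows lie in the common support of $R_0$ and $R_\star$, and its value of $Z$ is at least the value $z$ on the true window. Given $z$, Markov's inequality bounds the probability of this by $e^{-\phi(\lambda)-(1-\lambda)z}$. For $0<\lambda\le1/2$ put $\rho=\lambda/(1-\lambda)\le1$. Apply the union bound and $\min\{1,x\}\le x^\rho$, and average over the true window. This gives the bound
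$$A^\rho e^{-(1+\rho)\phi(\lambda)}=\exp\Big(-\frac{\phi(\lambda)-\lambda\ln A}{1-\lambda}\Big).$$
Optimizing over $\lambda$ completes Step 1.

\emph{Step 2: from profiles to patterns.} Assume that all $d_\lambda$ are finite. Call a profile \emph{$(n,\eta)$-simple} if its period $q$ is at most $n$ and there is a function
$$\Psi(u,b)=\sum_{l=1}^na_l(b)\,e(t_lu),\qquad t_l\in\mathbb{R},\quad a_l(b)\in\mathbb{C}^{\cX},\quad\|a_l(b)\|\le1,$$
such that $\frac1q\sum_b\int_0^1\|\Pi-\Psi\|^2du\le\eta$. By the $L^2$ convergence of Fourier series, for each $\eta>0$ every profile is $(n,\eta)$-simple for some $n$.

\begin{claim}\label{c1}
Let $0<\eta\le1/2$. There is a computable $N_1(n,\eta)$ such that, for every $(n,\eta)$-simple $\Pi$ and every $N\ge N_1$, some pattern $s$ of length $N$ has $v(s)\ge V_j(\Pi,\alpha)-O(\sqrt\eta)$.
\end{claim}

To make $N_1$ independent of the frequencies $t_l$, we sample $\Pi$ on a random grid. Choose $h$ uniformly in $[(1-\eta)/N,1/N]$, then $u_1$ uniformly in $[0,h]$ and $b_1$ uniformly in $\ZZ_q$. For $1\le i\le N$ set
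$$u_i=u_1+(i-1)h,\qquad b_i=b_1+i-1,\qquad p_i=\Pi(u_i,b_i),$$
and let $p_i=\delta_\star$ for other $i$. The expectation of $\frac1N\sum_i\|p_i-\Psi(u_i,b_i)\|^2$ is at most $2\eta$. So this average is at most $4\eta$ with probability at least $1/2$.

Put $\kappa=N^{-1/2}$, and call a real number $t$ \emph{resonant} if $qht$ is within $\kappa$ of a nonzero integer. The variable $qh|t|$ is uniform on $[(1-\eta)x,x]$, where $x=q|t|/N$, and resonance requires $x\ge1/2$. Thus a fixed $t$ is resonant with probability at most $2\kappa(\eta x+2)/(\eta x)\le10\kappa/\eta$. For $N$ large in terms of $n$ and $\eta$, we can therefore fix the grid so that the average above is at most $4\eta$ and none of the numbers $t_l$, $t_l+t_{l'}$ is resonant.

For non-resonant $t$, any $b$, and integers $0\le i_1\le i_2\le N$, we have
\begin{equation}\label{riemann}
h\sum_{i_1<i\le i_2,\ b_i=b}e(tu_i)=\frac1q\int_{i_1h}^{i_2h}e(tu)\,du+O(N^{-1/2}).
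\end{equation}
Indeed, if $qh|t|\le\kappa$, the left side is a Riemann sum with error $O(\kappa+h)$. Otherwise $qht$ is at distance at least $\kappa$ from every integer, and both the left side and the integral term are $O(h/\kappa)$.

For $1\le k<N$,
$$S_k(p,\lambda)=\sum_{i=1}^kd_\lambda(p_i,\star)+\sum_{i=k+1}^Nd_\lambda(p_i,p_{i-k})+(j-1)\sum_{i=N-k+1}^Nd_\lambda(\star,p_i).$$
Replace each $p_i$ by $\Psi(u_i,b_i)$, which costs $O(\sqrt\eta N)$ by Cauchy--Schwarz. Expand using $u_{i-k}=u_i-kh$ and $b_{i-k}=b_i-k$, and apply (\ref{riemann}). Then replace $\Psi$ by $\Pi$ in the resulting integrals. Since $Nh=1-O(\eta)$, we obtain, uniformly in $k$ and $\lambda$,
$$\tfrac1NS_k(p,\lambda)=\gamma_j(kh,\,k\bmod q,\,\lambda)+O\big(\sqrt\eta+n^3N^{-1/2}\big).$$
In the same way, $\frac1N\sum_{i=1}^Np_i$ equals $P_\Pi$ up to an error of the same order.

Finally, draw the symbols $s_i$ independently from $p_i$. For $k\ge1$, the number of indices $i\le L$, $1\le i\le 2N$, at which $(s_i,s_{i-k})$ equals a given pair changes by at most $2$ when one symbol changes. By the bounded differences inequality \cite{Mc}, it deviates from its mean by more than $\eta N$ with probability at most $2e^{-\eta^2N/2}$. The same holds for the number of occurrences of a given symbol in the pattern. By the union bound, for large $N$ some $s$ satisfies $S_k(s,\lambda)=S_k(p,\lambda)+O(\eta N)$ for all $1\le k<N$ and all $\lambda$, and $P_s=P_\Pi+O(\sqrt\eta)$. This proves Claim~\ref{c1}.

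Steps 1 and 2 give $\liminf-\frac1N\ln\epsilon_j\ge\sup_\Pi V_j(\Pi,\alpha)$.

\emph{Step 3: disjoint supports.} Suppose $Q_x$ and $Q_{x'}$ have disjoint supports. If some $Q_{\bar x}$ is disjoint from $Q_\star$, the constant pattern $\bar x$ has $v(s)=\infty$. Otherwise let $\bar x$ maximize $G_j(\cdot,\alpha)$ over $\cX$, and let $l=\lceil\sqrt N\rceil$. We use the familiar construction of a difference basis. Put $x$ in the last $l$ positions. Put $x'$ in position $N-l$ and in the positions $1\le i\le N-l$ with $i\equiv1\bmod l$. Put $\bar x$ everywhere else.

For $1\le k<N$, the interval $(N-l-k,N-k]$ contains a position holding $x'$, so $C_k(s)=\infty$. As $P_s\to\delta_{\bar x}$, we get $v(s)\to G_j(\bar x,\alpha)$, and Step 1 applies.
\end{proof}

\begin{proof}[Proof of the converse]
We first show that no decoder improves on $v(s)$, and then that no long pattern improves on the best profile.

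\emph{Step 1: with pattern $s$, every decoder has error probability $\epsilon\ge e^{-Nv(s)-O(\sqrt N)}$.}

Let $D_t$ be the event that the decoder declares starting time $t$, and let $\epsilon^{(t)}=\mathbb{P}_t(D_t^c)$. When $j=1$, this event depends only on the first $t+N-1$ outputs and the decoder's randomization. Outputs that have the same law under two hypotheses are independent of the rest and do not help in testing between them. So for $1\le k<N$ and $t\le A-k$, the Lemma gives
$$\epsilon^{(t)}+\epsilon^{(t+k)}\ge\mathbb{P}_t(D_t^c)+\mathbb{P}_{t+k}(D_t)\ge e^{-C_k(s)-O(\sqrt N)}.$$
Summing over $t$ yields $\epsilon\ge e^{-C_k(s)-O(\sqrt N)}$. It remains to prove the same bound with $NG_j(P_s,\alpha)$ in place of $C_k(s)$.

Let $j=1$, let $\mathbb{P}_\star$ be the law of pure noise, and put $t_0=\lfloor A/2\rfloor$. By the Lemma,
$$\epsilon^{(t)}+A\,\mathbb{P}_\star(D_t)\ge e^{-NG_1(P_s,\alpha)-O(\sqrt N)}.$$
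The events $D_t$ are disjoint, so summing over $t\le t_0$ gives
$$A\epsilon+A\,\mathbb{P}_\star(\tau\le t_0+N-1)\ge t_0\,e^{-NG_1(P_s,\alpha)-O(\sqrt N)}.$$
For each $t$ with $t_0+N\le t\le A$, we have $\mathbb{P}_\star(\tau\le t_0+N-1)\le\epsilon^{(t)}$. There are at least $A/4$ such $t$, so this probability is at most $4\epsilon$. The required bound follows.

Let $j=2$. We may assume that $G_2(P_s,\alpha)<\infty$. Reveal $\nu\bmod N$ to the decoder. This leaves the true position and at least $A/(2N)$ competitors, all with disjoint windows. Use (\ref{tilt}) with $R=R_0$ and $R'=R_\star$, choosing $\lambda\in[0,1/2]$ to maximize $(\phi(\lambda)-\lambda\ln A)/(1-\lambda)$. Write $\phi,\phi'$ for the values at this $\lambda$.

Let $\mathcal{S}^-$ and $\mathcal{S}^+$ be the sets of windows on which $Z$ is within two standard deviations of $\phi'$ and is, respectively, at most and at least a fixed median, all under $T_\lambda$. By Chebyshev's inequality $T_\lambda(\mathcal{S}^\pm)\ge1/4$. Hence
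$$R_0(\mathcal{S}^-)\ge e^{-\phi+\lambda\phi'-O(\sqrt N)},\qquad R_\star(\mathcal{S}^+)\ge e^{-\phi-(1-\lambda)\phi'-O(\sqrt N)}.$$
Maximum likelihood with uniform tie-breaking is optimal. It errs with probability at least $1/2$ when the true window is in $\mathcal{S}^-$ and some competing window is in $\mathcal{S}^+$. Therefore
$$\epsilon\ge\tfrac14R_0(\mathcal{S}^-)\min\Big\{1,\frac{A}{2N}R_\star(\mathcal{S}^+)\Big\}\ge e^{-(\phi-\lambda\phi'+H^+)-O(\sqrt N)},$$
where $H=\phi+(1-\lambda)\phi'-\ln A$ and $H^+=\max\{H,0\}$. The function being maximized has derivative $H/(1-\lambda)^2$. So $H\le0$ if $\lambda=0$, $H=0$ if $0<\lambda<1/2$, and $H\ge0$ if $\lambda=1/2$. In all cases $H^+=\lambda H/(1-\lambda)$, whence
$$\phi-\lambda\phi'+H^+=\frac{\phi-\lambda\ln A}{1-\lambda}\le NG_2(P_s,\alpha).$$
This completes Step 1. Since $v(s)\le\max_xG_j(x,\alpha)$, it also completes the case of disjoint supports. From now on all $d_\lambda$ are finite.

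\emph{Step 2: from patterns to profiles.}

\begin{claim}\label{c2}
Let $\eta=1/K$ for an integer $K\ge100$. There is a computable $n_0=n_0(\eta)$ with the following property. For every pattern $s$ of length $N\ge Kn_0$, there is an $(n_0,17\eta)$-simple profile $\Pi$, constant in $u$ on each interval $[\frac{l-1}{N},\frac lN)$, such that $V_j(\Pi,\alpha)\ge v(s)-O(\sqrt\eta)$.
\end{claim}

The idea is to average $s$ over a set of small shifts. Arbitrary averaging could lower the value, because $C_k$ is a maximum over $\lambda$. We therefore use shifts that nearly preserve the large Fourier components of $s$. The three-part decomposition below is the one underlying arithmetic regularity lemmas \cite{Gr}.

Let $f(i)=\delta_{s_i}-\delta_\star$ and $M=4N$, and identify $\ZZ_M$ with the integers in $(-N,3N]$. Put
$$\hat f(\omega)=\frac1M\sum_if(i)\,e(-i\omega/M),\qquad w(\omega)=\|\hat f(\omega)\|^2.$$
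By Parseval's identity, $\sum_\omega w(\omega)\le1$. List the frequencies $\omega_1,\omega_2,\ldots$ in order of decreasing $w$, so that $w(\omega_l)\le1/l$.

Define $m_0=1$, $m_{r+1}=K^{m_r+3}$, and $n_0=(Km_K)^{m_K}$. Among the $K$ ranges $m_r<l\le m_{r+1}$, $0\le r<K$, one carries total weight at most $\eta$. Call it $m<l\le m'$.

Let $\cH$ be the set of integers $\xi$ with $|\xi|\le\eta M$ such that $\xi\omega_l/M$ is within $\eta$ of an integer for all $l\le m$. Divide the $(m+1)$-dimensional torus into boxes of side $\eta$. One box contains at least $M\eta^{m+1}$ of the points $(i,i\omega_1,\dots,i\omega_m)/M$, $i\in\ZZ_M$. Taking differences gives $|\cH|\ge M\eta^{m+1}\ge4$. Let $\xi,\xi'$ be independent and uniform on $\cH$, let $\Delta=\xi-\xi'$, and put
$$p_i=\ex\,\delta_{s_{i+\xi}},\qquad g(i)=p_i-\delta_\star=\ex f(i+\xi).$$
Note that $g$ vanishes outside $[1-4\eta N,\,N+4\eta N]$.

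We first show that $p$ is nearly as far from its shifts as $s$ is. For $|k|\le3N$, the autocorrelation matrix of $f$ is
$$c(k)=\frac1M\sum_{i\in\ZZ}f(i)f(i-k)^T=\sum_\omega\hat f(\omega)\hat f(\omega)^*\,e(k\omega/M).$$
Split the last sum as $c_1+c_2+c_3$ according to whether $l\le m$, $m<l\le m'$, or $l>m'$. By the definition of $\cH$, $\|c_1(k+\Delta)-c_1(k)\|\le4\pi\eta$. Also $\|c_2\|\le\eta$ everywhere. By Parseval's identity,
$$\ex\|c_3(k+\Delta)\|^2\le\frac{M}{|\cH|}\sum_{l>m'}w(\omega_l)^2\le\frac{K^{m+1}}{m'}=\eta^2.$$
Thus $\ex\|c(k+\Delta)-c_1(k)\|\le15\eta$ for $0\le k\le2N$. The event $k+\Delta=0$ has probability at most $1/4$. By Markov's inequality, there is therefore a $k'\ne0$ with
$$|k'-k|\le8\eta N,\qquad\|c(k')-\ex\,c(k+\Delta)\|\le45\eta.$$

The matrix $\ex\,c(k+\Delta)$ is the autocorrelation of $g$ at $k$. By bilinearity,
$$S_k(p,\lambda)=\sum_{i\le L}d_\lambda(g(i),g(i-k))+\sum_{i\le L}d_\lambda(g(i),\star)+\sum_{i\le L-k}d_\lambda(\star,g(i)),$$
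and the same identity holds for $S_{k'}(s,\lambda)$ with $f$ and $k'$. The first sums in the two identities differ by $O(\eta N)$, by the choice of $k'$ and the support of $g$. So do the other sums, since $|\xi|$ and $|k'-k|$ are $O(\eta N)$. These estimates are uniform in $\lambda$, so (\ref{allk}) gives
\begin{equation}\label{smooth}
\max_\lambda S_k(p,\lambda)\ge Nv(s)-O(\eta N)\qquad\text{for }0\le k\le2N.
\end{equation}

Next we show that $p$ has an approximate period. We have $\hat g=\hat f\mu$, where $\mu(\omega)=\ex\,e(\xi\omega/M)$ satisfies $|\mu|\le1$ and $\sum_\omega|\mu(\omega)|^2=M/|\cH|$. Let $g_1$ be the part of the Fourier expansion of $g$ with $l\le m$. Then
\begin{equation}\label{trig}
\frac1M\sum_{i\in\ZZ_M}\|g(i)-g_1(i)\|^2\le\eta+\frac{K^{m+1}}{m'}\le2\eta.
\end{equation}
By Dirichlet's approximation theorem, there is an integer $1\le q\le(mK)^m$ such that $q\omega_l/M\equiv\beta_l\pmod1$ with $|\beta_l|\le\eta/m$ for all $l\le m$. Note that $q\le n_0\le\eta N$. We have $\|g_1(i+q)-g_1(i)\|\le2\pi\eta$, so (\ref{trig}) gives
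\begin{equation}\label{period}
\sum_{i\in\ZZ}\|p_{i+q}-p_i\|=O(\sqrt\eta N).
\end{equation}

For real $u$ and $b\in\{0,\dots,q-1\}$, let $\iota(u,b)=q\lfloor uN/q\rfloor+b$. Define
$$\Pi(u,b)=p_{\iota(u,b)}\qquad\text{for }u\in[0,1].$$
This profile is constant on the required intervals. The same equation holds for all real $u$ outside a set of measure $O(\eta)$. Under Lebesgue measure in $u$ and the uniform law in $b$, each integer is the value of $\iota$ on a set of measure $1/N$. In particular $P_\Pi=P_s+O(\eta)$.

Given $\theta\in[0,1]$ and $z\in\{0,\dots,q-1\}$, put $k=q\lfloor\theta N/q\rfloor+z$. Then $\iota(u-\theta,(b-z)\bmod q)$ differs from $\iota(u,b)-k$ by $0$ or $\pm q$. By (\ref{period}),
$$\gamma_j(\theta,z,\lambda)=\tfrac1NS_k(p,\lambda)+O(\sqrt\eta).$$
Together with (\ref{smooth}), this gives $V_j(\Pi,\alpha)\ge v(s)-O(\sqrt\eta)$.

Finally, the function
$$\Psi(u,b)=\delta_\star+\sum_{l\le m}\hat g(\omega_l)\,e(b\omega_l/M)\,e(\beta_luN/q)$$
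is within $2\pi\eta$ of $\delta_\star+g_1(\iota(u,b))$ everywhere. By (\ref{trig}), its mean squared distance to $\Pi$ is at most $(\sqrt{8\eta}+2\pi\eta)^2\le17\eta$. This proves Claim~\ref{c2}.

Steps 1 and 2 give $\limsup-\frac1N\ln\epsilon_j\le\sup_\Pi V_j(\Pi,\alpha)$, which establishes (\ref{formula}).

For the last statement of Theorem~\ref{main}, apply Claim~\ref{c2} to a long optimal pattern. This gives an $(n_0,17\eta)$-simple profile of value at least $E_j(\alpha)-O(\sqrt\eta)$. Claim~\ref{c1} turns it into a pattern of length $n=\max\{N_1(n_0,17\eta),Kn_0\}$, and Claim~\ref{c2} turns that pattern into a profile of the required form. The total loss is $O(\sqrt\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
For the constant profile $P$,
$$\gamma_j(\theta,0,1/2)=(1-\theta)B(P)+\theta j\,d_{1/2}(P,\star).$$
This gives the lower bound in (\ref{bounds}).

For the upper bound, replace each symbol used on $[0,1]$ by a random symbol of $\cX_0$ whose average row is the original row. For $0<\lambda<1$ the function $-\ln\sum_yR(y)^{1-\lambda}R'(y)^\lambda$ is jointly convex in $(R,R')$. So the replacement does not decrease the value, and we may assume that $\Pi(u,b)\in\cP_0$ for $u\in[0,1]$. Now $d_\lambda(P,P)$ is concave in $\lambda$ and symmetric about $1/2$. Hence $\max_\lambda\gamma_j(0,0,\lambda)$ is the average of $B(\Pi(u,b))$, which is at most $\bar B(P_\Pi)$.

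Suppose $B$ is concave on $\cP_0$, so that $\bar B=B$. Case (a) follows from (\ref{G2}). In case (c),
$$G_1(P,\alpha)\le\sum_xP(x)G_1(x,\alpha)\le d_{1/2}(P,\star)\qquad\text{for }P\in\cP_0,$$
so the two bounds agree.

In case (b), let $d$ be the common distance. Then $B(P)=d(1-\sum_xP(x)^2)$ and $d_{1/2}(P,\star)=d(1-P(\star))$. Exchanging $P(\star)$ with the smallest mass of $P$ preserves $B$ and does not decrease $G_1$. So some maximizer in (\ref{sl}) has $P(\star)=\min_xP(x)\le\sum_xP(x)^2$. For this maximizer $d_{1/2}(P,\star)\ge B(P)$, and again the bounds agree.

For the last statement, let $P$ attain the upper bound $U$ in (\ref{bounds}) for $j=1$. We have $U\ge E_1(\alpha)>0$. The concave function $\psi(\lambda)=d_\lambda(P,\star)-\lambda\alpha$ has $\psi(0)=0$ and $\psi(1)=-\alpha$, so its maximum is attained at some $\lambda\in(0,1)$. If $\lambda\le1/2$, then $G_2(P,\alpha)\ge\psi(\lambda)/(1-\lambda)$. If $\lambda>1/2$, then $G_2(P,\alpha)\ge2\psi(1/2)\ge\psi(\lambda)/\lambda$. In either case $G_2(P,\alpha)>U$.

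If $U<\max_{\cP_0}B$, move $P$ slightly toward a maximizer of $B$. Both $B$ and $G_2$ then exceed $U$, so $E_2(\alpha)>U\ge E_1(\alpha)$ by (a). If $U=\max_{\cP_0}B$, then (a) gives $E_2(\alpha)=U\ge E_1(\alpha)$.
\end{proof}

\begin{proof}[Proof of the Proposition]
We first explain how to prescribe the distances. Suppose that for each pair $x\ne x'$ we are given a function $d^\circ_\lambda(x,x')=d^\circ_{1-\lambda}(x',x)$ that is the minimum of one or two functions $(1-\lambda)a+\lambda a'$ with $a,a'\ge0$. Set $d^\circ_\lambda(x,x)=0$.

For each unordered pair and each of its affine functions, create an output that has probability $e^{-\Lambda a}/(2|\cX|)$ under $x$, probability $e^{-\Lambda a'}/(2|\cX|)$ under $x'$, and probability zero under the other inputs. Give each input a private output carrying its remaining mass. The private outputs force $\cX_0=\cX$.

In this channel $d_\lambda$ differs from $\Lambda d_\lambda^\circ$ by at most a constant depending on $|\cX|$. Hence all values and bounds at exponent $\Lambda\alpha$ equal $\Lambda$ times those computed from $d^\circ$ at exponent $\alpha$, up to a uniformly bounded error. Taking $\Lambda$ large, it suffices to exhibit the strict inequalities for $d^\circ$. We use the same notation for the quantities computed from it.

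(i) Take $\cX=\{\star,0,+,-\}$ and $\alpha=1/2$. Let $d^\circ_\lambda(0,\star)=\lambda$ and $d^\circ_\lambda(+,-)=8$, with the other pairs at distance zero. Then $G_j(P,1/2)=(P(0)-1/2)^+$ for both $j$.

Consider the period-one profile that equals $\delta_0$ on $[0,2/3)$ and gives masses $1/2,1/4,1/4$ to $0,+,-$ on $[2/3,1]$. It has $G_j=1/3$. For $\theta\le1/3$ we have $\gamma_j(\theta,0,1)=\theta+(1/3-\theta)$, and for larger $\theta$ we have $\gamma_j(\theta,0,1)\ge1/3$. So its value is $1/3$.

Conversely, let $\Pi$ have value $V>0$, and write $P=P_\Pi$ and $r=P(+)+P(-)$. Let $J(\theta)$ be the contribution of the pairs $(+,-)$ and $(-,+)$ to $\gamma_j$, averaged over $z$. The other pairs contribute at most $\theta+P(\star)$, so
\begin{equation}\label{exa}
V\le\theta+P(\star)+J(\theta)\qquad\text{for }0\le\theta\le1.
\end{equation}
Also $\int_0^1J(\theta)\,d\theta=8P(+)P(-)\le2r^2$. Integrating (\ref{exa}) gives $\frac12\big((V-P(\star))^+\big)^2\le2r^2$. Thus $V\le2r+P(\star)\le2(1-P(0))$. Combined with $V\le P(0)-1/2$, this gives $V\le1/3$. Hence $E_j=1/3$.

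If $\Pi$ does not depend on $u$, then $J(0)\le4r^2$, and so
$$V\le\min\{P(\star)+4r^2,\ P(0)-1/2\}.$$
This is at most $1/4$: if $P(0)>3/4$, then $P(\star)+4r^2\le P(\star)+r<1/4$. Since $B(P)\le P(\star)+4r^2$, the right side of (\ref{sl}) and the lower bound in (\ref{bounds}) are also at most $1/4$. On the other hand, mixing $\delta_0$ and the uniform law on $\{+,-\}$ with weights $9/10$ and $1/10$ shows that the upper bound in (\ref{bounds}) is at least $2/5$.

(ii) Take $\cX=\{\star\}\cup(\ZZ_3\times\{+,-\})$, $a_0=1.02$, and $a_1=a_2=0.99$. For $r\in\ZZ_3$ and all choices of the unspecified signs, let
\begin{gather*}
d^\circ_\lambda((r,+),(r,-))=4a_r\min\{\lambda,1-\lambda\},\\
d^\circ_\lambda((r,\cdot),(r+1,\cdot))=\lambda,\qquad d^\circ_\lambda((r,\cdot),\star)=2-a_r.
\end{gather*}
Here $G_1(P,\alpha)=d^\circ_0(P,\star)$ for every $\alpha$. Let $U_r$ be uniform on $\{(r,+),(r,-)\}$. The period-three profile $\Pi(u,b)=U_b$ has value $1$, as one sees by taking $\lambda=1/2,\,0,\,1$ for $z=0,\,1,\,-1$ respectively.

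Suppose that a sequence of period-one profiles has values at least $1-o(1)$. Writing $p_r=P(r,+)+P(r,-)$, we have
$$B(P)+d^\circ_0(P,\star)\le2\sum_rp_r^2+1.51\sum_{r\ne r'}p_rp_{r'}+3.03\,P(\star)\sum_rp_r\le2,$$
and the left side equals $2$ only for $P\in\{U_0,U_1,U_2\}$. Both $\int_0^1B(\Pi(u))\,du$ and $d^\circ_0(P_\Pi,\star)$ are at least the value, so both tend to $1$. By compactness of the simplex, the profiles are within $o(1)$ in $L^1$ of profiles of the form $U_{\sigma(u)}$, with $\sigma:[0,1]\to\ZZ_3$. These also have value at least $1-o(1)$. Since $d^\circ_0(P_\Pi,\star)\to1$, the measure of $\{\sigma=0\}$ tends to $1/3$.

Let $m(\theta)$ be the measure of the set of $u\in[\theta,1]$ with $\sigma(u)\ne\sigma(u-\theta)$. The maximum over $\lambda$ is attained at $0$, $1/2$, or $1$, so
$$1-o(1)\le\max\{1.02-m(\theta)/2,\ 1.01\,\theta+m(\theta)\}.$$
Far enough along the sequence, every $\theta\le1/2$ therefore has $m(\theta)\le0.05$ or $m(\theta)\ge0.4$. As $m$ is continuous and $m(0)=0$, the first alternative holds throughout $[0,1/2]$. Then $m(\theta)\le2m(\theta/2)\le0.1$ on $[0,1]$. But $\int_0^1m(\theta)\,d\theta$ is at least the product of the measures of $\{\sigma=0\}$ and $\{\sigma\ne0\}$, which tends to $2/9$. This is a contradiction, so period-one profiles have values bounded away from $1$.
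\end{proof}

\begin{proof}[Proof of Theorem~\ref{above}]
We adapt the arguments of Arimoto \cite{Ar} and of Dueck and K\"orner \cite{DK}. Let $F$ denote the claimed exponent. Since $\alpha(Q)<\infty$, each $Q_x$ is absolutely continuous with respect to $Q_\star$. As $\epsilon_2\le\epsilon_1$, it suffices to prove achievability for $j=1$ and the converse for $j=2$.

For a joint law $P\times W$ that vanishes wherever $Q$ does, put
$$\Phi=D(W\|Q|P)+\rho\big(\alpha-D(W\|Q_\star|P)\big)=(1-\rho)D(W\|Q|P)-\rho\,\ex\ln\frac{Q_X(Y)}{Q_\star(Y)}+\rho\alpha.$$
This is continuous, convex in the joint law, and affine in $\rho\in[0,1]$. For fixed $\rho$, its minimum is $\rho[\alpha-\max_xD_{1/(1-\rho)}(Q_x\|Q_\star)]$. By the minimax theorem,
$$F=\min_{P,W}\Big\{D(W\|Q|P)+\big(\alpha-D(W\|Q_\star|P)\big)^+\Big\}.$$
Take joint types, vanishing wherever $Q$ does, that converge to a minimizer. Let $s$ have the corresponding input type, and let $\mathcal{S}$ be the set of windows having the given joint type with $s$. By \cite[Lemma 2.6]{CK},
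$$R_0(\mathcal{S})=e^{-ND(W\|Q|P)+o(N)},\qquad R_\star(\mathcal{S})=e^{-ND(W\|Q_\star|P)+o(N)}.$$
Let $r=\min\{\lfloor A/N\rfloor,\lceil1/(2R_\star(\mathcal{S}))\rceil\}$. The decoder examines only the $r$ disjoint windows starting at times $1,N+1,\dots,(r-1)N+1$, and stops at the first that lies in $\mathcal{S}$. If $\nu$ is one of these times, it stops too early with probability at most $(r-1)R_\star(\mathcal{S})\le1/2$, independently of the true window. So it succeeds with probability at least
$$\frac{r}{2A}R_0(\mathcal{S})\ge e^{-NF-o(N)}.$$

For the converse, let $\ell_t$ be the likelihood ratio of $\mathbb{P}_t$ to pure noise. For $0<\rho<1$ and $\beta=1/(1-\rho)$, any pattern and decoder succeed with probability at most
$$\frac1A\,\ex_\star\max_t\ell_t\le\frac1A\Big(\sum_t\ex_\star\ell_t^\beta\Big)^{1/\beta}\le A^{-\rho}\exp\Big(N\rho\max_xD_\beta(Q_x\|Q_\star)\Big).$$
Optimizing over $\rho$ gives the bound $e^{-NF}$.
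\end{proof}

\end{document}
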